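# A telescoping proof of the Gnedin–Pitman theorem on Ewens fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman showed that cutting a randomly labelled row of $n$ balls at suitable independent times gives a fragmentation process with Ewens marginals, and that these processes are consistent as $n$ varies. They proved consistency by embedding the rows in a continuum Poisson model. We prove it directly from the identity $\frac1{x(x+1)}=\frac1x-\frac1{x+1}$, which makes the sum over the position of a deleted ball telescope. A short induction gives the marginals, so the proof of the full theorem quotes no other result.

## 1. The theorem

Let $T_1,T_2,\dots$ be independent random variables with

$$
\mathbb P(T_j>t)=\frac{j}{j+t},\qquad t\ge0 .
$$

Put $n$ balls in a row. Label them $\sigma_1,\dots,\sigma_n$ from left to right, where $\sigma$ is a uniform permutation of $[n]=\{1,\dots,n\}$, independent of $T=(T_j)$. Join the balls in places $j$ and $j+1$ by a link, and cut that link at time $T_j$. Let $\Pi_{n,\theta}$ be the partition of $[n]$ formed by the connected pieces once all links with $T_j\le\theta$ have been cut.

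This is the process of [6, Theorem 1]. In the notation there, $\Theta_1=0$ and $\Theta_{j+1}=T_j$.

**Theorem (Gnedin and Pitman [6]).** *The processes $\Pi_n=(\Pi_{n,\theta})_{\theta\ge0}$, $n\ge 1$, have the following properties.*

**(a) Fragmentation.** *If $\theta>\phi$, then $\Pi_{n,\theta}$ refines $\Pi_{n,\phi}$.*

**(b) Exchangeability.** *The law of the process $\Pi_n$ is invariant under permutations of $[n]$.*

**(c) Consistency.** *For $n<m$, the restriction of the process $\Pi_m$ to $[n]$ has the law of the process $\Pi_n$.*

**(d) Ewens distribution.** *For every $\theta\ge0$ and every partition $\pi$ of $[n]$ with block sizes $n_1,\dots,n_k$,*

$$
\mathbb P(\Pi_{n,\theta}=\pi)=p(\pi):=\frac{\theta^{k-1}\prod_{i=1}^k(n_i-1)!}{(\theta+1)\cdots(\theta+n-1)}\qquad(0^0=1).
$$

## 2. Previous work and what is new

For a single value of $\theta$, the results are classical. Part (d) is a form of the Feller coupling, due to Feller [4] for $\theta=1$ and to Arratia, Barbour and Tavaré [1] in general. Donnelly and Joyce [3] showed that, for fixed $\theta$, the ordered block sizes are consistent under sampling.

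The substance of the theorem is (c), which concerns all values of $\theta$ jointly. The only earlier proof I know is the original one. The couplings in [2, 7, 8] define different processes.

Gnedin and Pitman call consistency "quite painful to express entirely in the binary encoding", and they circumvent it in three steps:

1. They build a fragmentation of $[0,1]$ from a planar Poisson process and sample it at independent uniform points. The resulting family is automatically consistent.
2. They compute the joint law of the times at which neighbouring sample points are separated, conditionally on the sample.
3. They remove the conditioning, using the theorem that ratios of consecutive uniform order statistics are independent beta variables, and so identify the sampled process with $\Pi_n$.

They quote (d) from the literature.

**What is new is a direct proof of (c).** It replaces these three steps by one partial-fraction identity and one telescoping sum. It needs no auxiliary model, Poisson process, order statistics or integration. The idea is identity (2) below:

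> *Deleting a uniformly chosen ball among the first $n$ has the same effect, in law, as deleting the $n$th cutting time.*

The proof of (d) is an inductive version of the Feller coupling argument, and the two factors in it are those of the Dubins–Pitman Chinese restaurant process [9]. It is included to make the proof self-contained, and I claim no novelty for it.

## 3. Proof of the theorem

Part (a) holds because cut links stay cut. Part (b) holds because $\sigma$ is uniform and independent of $T$.

### Consistency

Think of the row as continued indefinitely to the right. Deleting the ball in place $1$ discards $T_1$. Deleting the ball in place $j+1$ replaces the pair $T_j,T_{j+1}$ by its minimum $T_j\wedge T_{j+1}$, which is the time at which the two neighbours of that ball are separated.

Let $\mu_j$ be the law of the sequence of cutting times after the ball in place $j$ is deleted. Let $\nu_j$ be the law of the sequence $T$ with the entry $T_j$ omitted. Then $\mu_1=\nu_1$, and for $j\ge1$,

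$$
\begin{array}{llcl}
\mu_{j+1}&\text{is the law of}\quad(T_1,\dots,T_{j-1},&T_j\wedge T_{j+1},&T_{j+2},\dots),\\
\nu_{j+1}&\text{is the law of}\quad(T_1,\dots,T_{j-1},&T_j,&T_{j+2},\dots),\\
\nu_{j}&\text{is the law of}\quad(T_1,\dots,T_{j-1},&T_{j+1},&T_{j+2},\dots).
\end{array}
$$

These are product measures that differ only in their $j$th factor. For that factor,

$$
\mathbb P(T_j\wedge T_{j+1}>t)=\frac{j(j+1)}{(j+t)(j+1+t)}
=(j+1)\,\mathbb P(T_j>t)-j\,\mathbb P(T_{j+1}>t).
\tag{1}
$$

Hence $\mu_{j+1}=(j+1)\nu_{j+1}-j\nu_j$. Summing over $j<n$ and adding $\mu_1=\nu_1$ gives

$$
\frac{\mu_1+\dots+\mu_n}{n}=\nu_n .
\tag{2}
$$

Now let $n\ge2$ and restrict $\Pi_n$ to $[n-1]$, that is, delete the ball labelled $n$. Its place is uniform on $[n]$, the order of the other labels is uniform, and this place, this order and $T$ are mutually independent. By (2), the new sequence of cutting times has law $\nu_n$, and it is independent of the order of the remaining labels. The remaining $n-1$ balls use only its first $n-2$ entries, which under $\nu_n$ have the law of $(T_1,\dots,T_{n-2})$. So the restricted process has the law of $\Pi_{n-1}$, and iteration gives (c).

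### Ewens distribution

Fix $\theta\ge0$. We show by induction on $n$, for any set of $n$ labels, that the formula holds even given the last label:

$$
\mathbb P(\Pi_{n,\theta}=\pi\mid\sigma_n=x)=p(\pi)\qquad\text{for all }\pi\text{ and }x.
$$

This is trivial for $n=1$. For $n\ge2$, condition on $\sigma_n=x$. Let $b$ be the size of the block of $\pi$ containing $x$, and let $\pi'$ be $\pi$ with $x$ removed. By induction, the first $n-1$ balls form $\pi'$ with probability $p(\pi')$, whatever the value of $\sigma_{n-1}$. Neither this event nor $\sigma_{n-1}$ depends on $T_{n-1}$. For the whole row to form $\pi$, we need this event and one further condition.

- If $b=1$, the last link must be cut. This has probability $\dfrac{\theta}{\theta+n-1}$.

- If $b>1$, the last link must be intact and $\sigma_{n-1}$ must be one of the other $b-1$ members of the block of $x$. This has probability $\dfrac{n-1}{\theta+n-1}\cdot\dfrac{b-1}{n-1}=\dfrac{b-1}{\theta+n-1}$.

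In both cases, multiplying $p(\pi')$ by this factor gives $p(\pi)$. This proves (d) and completes the proof of the theorem. $\square$

## 4. The Poisson representation as a consequence

This section is not needed for the theorem. The proof of (c) identifies the joint law of the remaining labels and cutting times, so it also gives consistency of the *ordered* partition processes considered in [6]. The Poisson representation, from which [6] deduces consistency, follows from (2) as well.

Let $N$ be a Poisson process on $(0,1)\times(0,\infty)$ with intensity $x^{-1}\,dx\,dt$, and put

$$
Z_\theta=\{x:(x,t)\in N\text{ for some }t\le\theta\}.
$$

This is the increasing random set of [6, §3], after a change of variables. Let $U_1,\dots,U_n$ be independent uniform points of $(0,1)$, independent of $N$.

**Corollary ([6, §3]).** *At time $\theta$, put $i$ and $j$ in the same block if no point of $Z_\theta$ lies between $U_i$ and $U_j$. The resulting process has the law of $\Pi_n$.*

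*Proof.* Let $V_1<\dots<V_n$ be the sample points in increasing order, and let $S_i$ be the first time at which $Z_\theta$ meets $(V_i,V_{i+1})$. The left-to-right order of the labels is uniform and independent of $(V,N)$. So it suffices to show that $(S_i)_{i<n}$ has the law of $(T_i)_{i<n}$. For $t_1,\dots,t_{n-1}\ge0$, the Poisson void probabilities give

$$
\mathbb P(S_i>t_i\text{ for all }i<n)=\mathbb E\prod_{i<n}\left(\frac{V_i}{V_{i+1}}\right)^{t_i}.
\tag{3}
$$

Take a row of $m>n$ balls and delete uniformly chosen balls, one at a time, until $n$ remain. Their original places $A_1<\dots<A_n$ form a uniform $n$-subset of $[m]$, independent of $T$. By repeated use of (2), their cutting times $\min\{T_j:A_i\le j<A_{i+1}\}$, $i<n$, have the joint law of $(T_i)_{i<n}$. Thus

$$
\mathbb P(T_i>t_i\text{ for all }i<n)
=\mathbb E\prod_{i<n}\ \prod_{j=A_i}^{A_{i+1}-1}\frac{j}{j+t_i}.
\tag{4}
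$$

Conditionally on having distinct entries, the vector $(\lceil mV_i\rceil)_{i\le n}$ has the law of $(A_i)_{i\le n}$. The probability of this condition tends to $1$ as $m\to\infty$, so replacing each $A_i$ by $\lceil mV_i\rceil$ changes the right side of (4) by $o(1)$. Since $\log\frac{j}{j+t}=-t/j+O(j^{-2})$, the inner product then tends almost surely to $(V_i/V_{i+1})^{t_i}$. By bounded convergence, (3) and (4) are equal. $\square$
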